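# Can you fit examples by querying, once you expand the structure?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedikt and Mansutti proved that a structure has restricted quantifier collapse (RQC) exactly when first-order queries over the sample solve all its fitting problems, and that fitting is then tractable. They asked whether every NIP structure has an RQC expansion, and whether NIP alone gives tractability. Both answers are negative. We construct an ω-stable structure, with a finite signature and a decidable theory, each of whose expansions has a fitting problem that no query over the sample solves, in any query language. For RQC there is a counterexample of Morley rank 2, the least possible rank. We also determine the additive error to which fitting can be solved under NIP alone.

## 1 Introduction

A formula $\phi(\vec x;\vec y)$ over an infinite structure describes a family of classifiers, one for each value of $\vec y$. Its *fitting problem* asks whether some member of the family labels a given finite sample correctly. Since the parameters range over an infinite set, one would like to decide this by inspecting the sample alone.

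Benedikt and Mansutti [4] showed that first-order queries over the sample achieve this for all formulas exactly when the structure has *restricted quantifier collapse* (RQC). Exact and approximate fitting then take polynomial time, provided that evaluating fixed formulas does. Every RQC structure is NIP: its definable families have finite VC dimension. The converse fails, but the standard counterexample [2, 4] is easy to repair.

**Example 1 (Punctured classes).** Let $E$ be an equivalence relation with finite classes of unbounded size, and put
$$\phi_E(x;y):=E(x,y)\wedge x\neq y .$$
A set of positive examples inside one class is fittable exactly when it is not the whole class. A query that sees only $E$ on the sample cannot test this. Now expand the structure by a permutation whose cycles are the classes. A nonempty subset of a class is the whole class exactly when it is closed under the permutation, and this is a first-order query over the sample. ◁

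The example suggests that NIP might be the right hypothesis for the theorems of [4]. That paper leaves this open in two forms (Sections 5 and 8 there):

- Does every NIP structure have an RQC expansion?
- Is fitting tractable over every NIP structure in which fixed formulas can be evaluated in polynomial time?

**Summary of main contributions.** We answer the first question negatively, even if first-order queries are replaced by arbitrary ones. Our counterexample is ω-stable, and its theory is decidable. Every expansion that solves the fitting problem of Example 1 by a query creates another fitting problem that no query solves (Theorem 1). This covers counting, fixpoint and higher-order logics, and expansions that are not NIP.

We then ask how tame a structure with no RQC expansion can be. Structures of Morley rank 1 are RQC. We give an explicit structure of Morley rank 2 with no RQC expansion (Theorem 2).

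The second answer is also negative. Under NIP, a standard sampling argument approximates the optimal number of errors on $n$ examples to within $\delta n$, for each fixed $\delta>0$. We show that this cannot in general be improved to any computable $o(n)$, whatever the running time (Theorem 3).

**Organization.** Sections 2 and 3 cover prior work and definitions. Sections 4, 5 and 6 treat the three theorems in turn, and Section 7 lists remaining questions. Deferred proofs are in the appendices.

## 2 Related work

RQC follows from o-minimality [3], from NFCP [9], and from the isolation property [1]. Benedikt and Hrushovski [2] studied repair by expansion, together with collapse to higher-order restricted quantification. They proved that infinite Boolean algebras are *persistently unrestricted*: no expansion collapses at any order. These algebras are not NIP. Theorem 1 gives, to our knowledge, the first NIP example. Our Lemma 2 is a counting variant of their result.

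Chernikov [5] recently proved that every class of finite VC dimension has a proper sample compression scheme of bounded size. Naming the reconstruction map yields an expansion in which a first-order query solves the fitting problem of that class. Thus no single fitting problem of an NIP structure is an obstruction by itself. Our results show that such expansions cannot always be kept NIP.

Two obstructions to other kinds of expansion inform our proofs. Shelah and Simon [12] combined random colored graphs of growing girth into an ω-stable structure with no linearly ordered NIP expansion. Section 4 borrows this design. Its random choice of permutations adapts the Nešetřil–Rödl proof of the ordering property [10]. Chernikov and Starchenko [6] used large finite subfields to show that infinite fields of positive characteristic have no distal expansion; see [7] for an extension. Section 5 exploits the same subfields. Neither obstruction decides our question: an algebraically closed field of positive characteristic has no ordered NIP expansion and no distal expansion, yet it is RQC.

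## 3 Preliminaries

We write $[n]$ for $\{1,\dots,n\}$. Definable sets may use parameters.

### 3.1 Fitting problems and presentations

A *sample* $S$ for $\phi(\vec x;\vec y)$ is a finite list of distinct tuples, each labeled positive or negative. A parameter $\vec b$ *errs* on the example $\vec a$ if the truth value of $\phi(\vec a;\vec b)$ differs from the label. Let $\mathrm{opt}(S)$ be the least number of errors made by any parameter. The sample is *fittable* if $\mathrm{opt}(S)=0$, and *$0$-fitting* is the problem of deciding this. *Approximate fitting* asks whether $\mathrm{opt}(S)$ is at most a given tolerance.

A *presentation* consists of a polynomial-time set of words, called names, and a map from names to elements of the structure. It is *total* if every element has a name. It has *fixed-formula tractable evaluation* (FFTE) if each fixed formula can be evaluated on tuples of names in polynomial time.

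### 3.2 Properties of structures

A structure is *NIP* if, for each $\phi(\vec x;\vec y)$, the family of sets defined by $\phi$ as $\vec y$ varies has finite VC dimension. A countable theory is *ω-stable* if it has countably many 1-types over each countable model. Finite Morley rank implies ω-stability, which implies NIP.

Add finitely many relation symbols, to be interpreted by finite relations. An *RQ formula* is built from formulas of the original signature and atoms in the new symbols, using connectives and quantifiers over the elements that occur in the finite relations. The structure is *RQC* if every first-order formula of every such enlarged signature is equivalent to an RQ formula over all finite interpretations. A formula has *RQ fitting* if an RQ sentence, with relations for the positive and the negative examples, expresses fittability.

**Fact 1** ([4, Lemma 1 and Theorems 1, 2]). *The following are equivalent: the structure is RQC; all its formulas have RQ fitting; all its formulas with one parameter variable have RQ fitting. Such a structure is NIP, and has PTIME approximate fitting in every FFTE presentation.*

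### 3.3 Fitting by arbitrary queries

Let $\Delta$ be a finite set of formulas, possibly with parameters, whose free variables are among $v_1,\dots,v_k$. We call $k$ its *arity*, and always include $v_1=v_2$ in $\Delta$. The *$\Delta$-diagram* of a tuple $(a_1,\dots,a_m)$ is
$$\{(\delta,i_1,\dots,i_k)\in\Delta\times[m]^k:\ \delta(a_{i_1},\dots,a_{i_k})\text{ holds}\}.$$
There are at most $2^{|\Delta|m^k}$ diagrams of $m$-tuples, and the tuples with a given diagram form a definable set. Two samples are *$\Delta$-equivalent* if they have the same sequence of labels and the concatenations of their examples have the same $\Delta$-diagram.

**Definition 1 (Query fitting).** A formula has *query fitting* if, for some finite $\Delta$, any two $\Delta$-equivalent samples are both fittable or both unfittable.

RQ fitting implies query fitting: take for $\Delta$ the formulas of the original signature from which the RQ sentence is built. The same reasoning applies to a sentence of any logic whose quantifiers range over the elements of the sample, or over sets and relations built from them.

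**Remark 1.** In [4], structures are assumed to come with an FFTE presentation. Theorems 1 and 2 apply to all models of two decidable theories. By padding, each of these theories has a model with a total FFTE presentation, and even with PTIME approximate fitting (Appendix D). So that assumption does not affect our answers.

## 4 A structure that no expansion repairs

**Takeaway.** *A query can recognize complete equivalence classes only if the expansion breaks their symmetry. We link the classes so that any symmetry breaking defines the power sets of large finite sets, and power sets defeat all queries.*

**Theorem 1.** *There is a structure $\mathfrak M$ in a finite relational signature, with a decidable ω-stable theory, such that every expansion of every model of $\mathrm{Th}(\mathfrak M)$ has a formula without query fitting. In particular, no such expansion is RQC, or collapses to restricted quantification of any higher order.*

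### 4.1 Two obstructions to query fitting

Let $\Delta$ have arity $k$. A set is *$\Delta$-homogeneous* if all its $k$-tuples of distinct elements have the same $\Delta$-diagram.

**Lemma 1.** *Let $E$ be a definable equivalence relation. If $\Delta$ witnesses query fitting for $\phi_E$, then the finite $\Delta$-homogeneous $E$-classes have bounded size.*

*Proof.* Suppose not. There are finitely many diagrams of $k$-tuples. So there are finite homogeneous classes $F,F'$ with $k\le |F|<|F'|$ whose $k$-tuples of distinct elements share one diagram. List $F$ as a sample of positive examples, and list $|F|$ elements of $F'$ as another.

Each entry in a diagram involves at most $k$ positions, and these can be extended to $k$ distinct positions. Hence the two samples are $\Delta$-equivalent. But only the second is fittable. ∎

**Lemma 2.** *Suppose there are arbitrarily large finite sets $B$ such that every subset of $B$ equals $\{b:\psi(\vec c;b)\}$ for some $\vec c$. Then $\psi(\vec z;y)$ does not have query fitting.*

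*Proof.* Fix $\Delta$, of arity $k$, and let $j$ be the length of $\vec z$. The hypothesis passes to subsets of $B$, so for any $m$ we can take a $B$ of size $2^m$ and identify it with $\{0,1\}^m$. Choose $\vec c_i$ defining $\{b\in B:b_i=1\}$, for $i\in[m]$. For each of the other $2^{2^m}-m$ subsets $A\subseteq B$, choose $\vec d_A$ defining $A$.

The tuples $(\vec c_1,\dots,\vec c_m,\vec d_A)$ have at most $2^{|\Delta|(j(m+1))^k}$ diagrams. For large $m$, two distinct sets $A,A'$ therefore give the same diagram. Say $b\in A\setminus A'$. Label $\vec c_i$ positive exactly when $b_i=1$, and label the last example positive.

The sample ending in $\vec d_A$ is fitted by $b$. A parameter fitting the sample ending in $\vec d_{A'}$ would lie in $A'$ and have the same coordinates as $b$, which is impossible. Yet these samples are $\Delta$-equivalent. ∎

### 4.2 The structure

We use the following finite graphs, which are constructed in Appendix A.

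**Lemma 3.** *For each $n\ge3$ there is a finite bipartite graph, with nonempty sides $P$ (points) and $\Lambda$ (lines), a coloring of $P$ by $[n]$, and a permutation $\pi_{\ell p}$ of $[n]$ for each edge $\ell p$, such that:*

1. *each line has exactly one neighbor of each color, and each point has at least $n$ neighbors;*
2. *there is no cycle of length at most $2n$;*
3. *for every family $(\sigma_p)_{p\in P}$ of permutations of $[n]$, some line $\ell$ has $\pi_{\ell p}=\sigma_p$ for all its neighbors $p$.*

For each $n$, take the first such object found by exhaustive search. We replace each vertex by an equivalence class of size $n$ and each edge by a perfect matching. Formally, the finite structure $\mathfrak M_n$ has three disjoint parts, named by unary predicates:
$$B=[n],\qquad X=P\times[n],\qquad Z=\Lambda\times[n].$$
It has the following binary relations.

- $E$ is the equivalence relation whose classes are the sets $\{p\}\times[n]$, the sets $\{\ell\}\times[n]$, and the singletons of $B$.
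- $R$ relates $(\ell,i)$ to $(p,\pi_{\ell p}(i))$, for each edge $\ell p$ and each $i\in[n]$.
- $\mathrm{Col}$ relates $(p,i)$ to the color of $p$ in $B$.

Let $\mathfrak M$ be the disjoint union of the $\mathfrak M_n$, with a further equivalence relation $\sim$ whose classes, the *blocks*, are the $\mathfrak M_n$.

**Proposition 1.** *The theory of $\mathfrak M$ is decidable and ω-stable.*

*Proof idea.* The girth grows with $n$, so the underlying graph of an infinite block in a model of the theory is a forest. Along a tree, the matchings can all be relabeled to be the identity. Thus the permutations $\pi_{\ell p}$ leave no trace in infinite blocks. Appendix B gives the axioms and counts the types.

### 4.3 Proof of Theorem 1

Let $\mathfrak N$ expand a model of $\mathrm{Th}(\mathfrak M)$. If $\phi_E$ does not have query fitting in $\mathfrak N$, we are done. Otherwise let $\Delta$, of arity $k$, witness it. By Lemma 1 there is $n_0\ge\max(k,3)$ such that no finite $E$-class of size at least $n_0$ is $\Delta$-homogeneous.

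Fix a linear order on the finitely many diagrams of $k$-tuples. Let $U(x_1,\dots,x_k)$ say that the $x_i$ are distinct elements of one $E$-class, and that their diagram is the least one among the $k$-tuples of distinct elements of that class. This is a first-order formula of $\mathfrak N$. In every finite class of size at least $n_0$, some $k$-tuple of distinct elements satisfies $U$ and another does not. Define
$$\psi(z_1,\dots,z_k;y):=\exists x_1\dots x_k\,\Big(U(x_1,\dots,x_k)\wedge \mathrm{Col}(x_1,y)\wedge\bigwedge_{i=1}^k R(z_i,x_i)\Big).$$

Let $n\ge n_0$. The theory asserts that some block is isomorphic to $\mathfrak M_n$, and we identify that block with $\mathfrak M_n$. Let $A$ be any set of its colors. For each of its points $p$, choose a permutation $\sigma_p$ such that
$$U\big((p,\sigma_p(1)),\dots,(p,\sigma_p(k))\big)\iff\text{the color of $p$ is in $A$}.$$
Take the line $\ell$ given by Lemma 3(3), and put $\vec c=((\ell,1),\dots,(\ell,k))$.

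We claim that $\psi(\vec c;y)$ defines exactly $A$. Since $R$ and $\mathrm{Col}$ stay within blocks, it can hold only of colors in this block. Given such a color $b$, let $p$ be the neighbor of $\ell$ of color $b$. The only possible witness for $x_1$ is $(p,\sigma_p(1))$. As $U$ requires all the $x_i$ to be $E$-equivalent, the only possible witness for $x_i$ is $(p,\sigma_p(i))$. By the choice of $\sigma_p$, the formula $\psi(\vec c;b)$ holds if and only if $b\in A$.

The formula $\psi$ depends neither on $n$ nor on $A$. By Lemma 2, it does not have query fitting. Together with Proposition 1, this proves the theorem. ∎

## 5 The least possible rank

**Takeaway.** *Morley rank 1 implies RQC, while Morley rank 2 can rule out all RQC expansions. The reason is that an NIP expansion of a field of characteristic 3 cannot tell apart the roots of a typical fiber of suitable polynomials.*

For each $n\ge2$ with $n\equiv2\pmod3$, let $K_n$ be a copy of the algebraic closure of $\mathbb F_3$, and let $f_n(x)=x^n-x$. The structure $\mathfrak K$ is the disjoint union of the $K_n$. Each $K_n$ has its own unary predicate and its own ternary relations for addition and multiplication. There is one shared relation:
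$$E(x,y)\iff x,y\in K_n\text{ and }f_n(x)=f_n(y),\text{ for some }n.$$

**Theorem 2.** *The theory of $\mathfrak K$ is decidable and has Morley rank 2. No NIP expansion of any of its models gives $\phi_E$ query fitting. Hence none of its models has an RQC expansion.*

The rank cannot be lowered. The following is the usual finite cover argument, as in [9].

**Proposition 2.** *Every structure of Morley rank 1 is RQC.*

Appendix C proves this proposition and the first sentence of Theorem 2. The last sentence follows from the second by Fact 1. The rest of this section proves the second.

### 5.1 A zero–one law for NIP expansions

Let $\mathfrak N$ be an NIP structure that defines an algebraically closed field $K$ of characteristic 3. Below, $q$ tends to infinity through the powers of 3, and $\mathbb F_q$ is the subfield of $K$ with $q$ elements.

**Lemma 4.** *Let $W\subseteq K^d$ be definable in $\mathfrak N$, with $d\ge 1$, and let $\alpha_q=|W\cap\mathbb F_q^d|/q^d$. Then $\min(\alpha_q,1-\alpha_q)\to0$.*

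*Proof.* Suppose that $\varepsilon\le\alpha_q\le1-\varepsilon$ for some $\varepsilon>0$ and infinitely many $q$. For such a $q$, choose $H\in\mathbb F_q^{d\times d}$ and $u\in\mathbb F_q^d$ uniformly and independently. The vectors $Hv+u$, for $v\in\mathbb F_q^d$, are uniform and pairwise independent.

So, for nonempty $Y\subseteq\mathbb F_q^d$, the number of $v\in Y$ with $Hv+u\in W$ has mean $\alpha_q|Y|$ and variance at most $|Y|/4$. By Chebyshev's inequality, the condition $Hv+u\in W$ splits $Y$ into two parts of size at least $\varepsilon|Y|/2$, except with probability at most $1/(\varepsilon^2|Y|)$.

Fix $m$ and take $q$ large. Suppose that $i<m$ and that $\mathbb F_q^d$ has been split into $2^i$ cells of size at least $(\varepsilon/2)^iq^d$. By a union bound, a single pair $(H,u)$ splits all these cells as above. After $m$ steps we have pairs $(H_1,u_1),\dots,(H_m,u_m)$ such that each of the $2^m$ patterns of truth values for the conditions $H_iv+u_i\in W$ is realized by some $v$.

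Thus the formula $Hv+u\in W$, with objects $(H,u)$ and parameters $v$, has infinite VC dimension. This contradicts NIP. ∎

**Lemma 5.** *Let $\Gamma$ be a smooth, absolutely irreducible affine curve over $\mathbb F_3$, and let $W\subseteq\Gamma(K)$ be definable in $\mathfrak N$. Then*
$$\min\big(|\Gamma(\mathbb F_q)\cap W|,\ |\Gamma(\mathbb F_q)\setminus W|\big)=o(q).$$

*Proof.* Let $g$ be the genus of the smooth projective completion of $\Gamma$. Take an effective divisor $D$ over $\mathbb F_3$, supported outside $\Gamma$, of degree $e>2g$. Put $r=e-g$, so that $2r>e$.

By the Riemann–Roch theorem [13], the functions with poles bounded by $D$ form a space of dimension $r+1$. It has a basis $h_0,\dots,h_r$ defined over $\mathbb F_3$. These functions are regular on $\Gamma$, hence definable. For nonzero $c\in K^{r+1}$, the function $h_c=\sum_i c_ih_i$ has at most $e$ zeros on $\Gamma(K)$.

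Let $W^+$ be the set of nonzero $c$ such that $h_c$ has at least $r$ distinct zeros in $W$. Define $W^-$ in the same way from $\Gamma(K)\setminus W$. Both sets are definable, and they are disjoint because $2r>e$.

Put $s=|\Gamma(\mathbb F_q)\cap W|$. Vanishing on a given $r$-element subset of $\Gamma(\mathbb F_q)\cap W$ imposes $r$ linear equations over $\mathbb F_q$ on $c$. These have at least $q-1$ nonzero solutions. Each nonzero $c$ arises from at most $\binom er$ subsets. Therefore
$$|W^+\cap\mathbb F_q^{r+1}|\ \ge\ (q-1)\binom sr\Big/\binom er ,$$
and the corresponding bound holds for $W^-$.

If the lemma failed, then $W^+$ and $W^-$ would both have density bounded away from zero in $\mathbb F_q^{r+1}$, along an infinite set of $q$. This contradicts Lemma 4 for $W^+$. ∎

### 5.2 Finding homogeneous classes

Fix $n\equiv 2\pmod 3$. The derivative $f_n'=-x^{n-1}-1$ has $n-1$ simple roots, and $f_n(a)=a$ at each root $a$. So each fiber of $f_n$ has at most one multiple point, which is a double point. In particular, the $E$-classes in $K_n$ have size $n$ or $n-1$.

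It follows that $f_n(x)-t$ has Galois group $S_n$ over $\overline{\mathbb F}_3(t)$. We recall the classical argument [11, §4.4]. The polynomial is irreducible and separable, so the group is transitive. The nontrivial inertia groups at finite places are generated by transpositions. The field fixed by all of them is unramified outside infinity, and it is tame at infinity since $3\nmid n$. By the Riemann–Hurwitz formula, it equals $\overline{\mathbb F}_3(t)$. Finally, a transitive group generated by transpositions is the full symmetric group.

Consider the affine curve
$$\Gamma_n=\{(x_1,\dots,x_n):\ \text{the $x_i$ are distinct and } f_n(x_1)=\dots=f_n(x_n)\}.$$
The map $\vec x\mapsto f_n(x_1)$ makes it an étale $S_n$-torsor over the affine line minus the critical values of $f_n$. So $\Gamma_n$ is smooth, and by the previous paragraph it is absolutely irreducible. The Hasse–Weil bound [13] gives $|\Gamma_n(\mathbb F_q)|=q+O(\sqrt q)$.

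Now let $\mathfrak N$ be an NIP expansion of a model of $\mathrm{Th}(\mathfrak K)$. Let $\Delta$ have arity $k$, and take $n\ge k$. We work in the field $K_n$ of $\mathfrak N$. The $\Delta$-diagrams partition $\Gamma_n(K_n)$ into finitely many definable sets.

For each $q$, let $W_q$ be a part containing the most points of $\Gamma_n(\mathbb F_q)$. It contains $\Omega(q)$ of them. By Lemma 5, applied to each of the finitely many parts, it omits only $o(q)$. The $n!$ coordinate permutations are bijections of $\Gamma_n(\mathbb F_q)$, so only $o(q)$ points have a permutation outside $W_q$.

For large $q$, then, some point has all its permutations in $W_q$. Its coordinates form an entire $E$-class of size $n$. All enumerations of this class have the same diagram, so the class is $\Delta$-homogeneous. As $n$ can be arbitrarily large, Lemma 1 shows that $\Delta$ does not witness query fitting for $\phi_E$. This proves the second sentence of Theorem 2. ∎

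## 6 PTIME fitting under NIP alone

**Takeaway.** *Replacing RQC by NIP preserves tractability up to any fixed fraction of the sample. Any better computable guarantee can be unattainable.*

**Theorem 3.**

1. *Let $\phi$ have finite VC dimension over a structure with an FFTE presentation. For each fixed $\delta>0$, the number $\mathrm{opt}(S)$ can be approximated to within $\delta|S|$ in polynomial time.*
2. *There is an ω-stable structure admitting a total FFTE presentation, and a formula over it, with the following property. For every total FFTE presentation and every computable $g\colon\mathbb N\to\mathbb N$ with $g(n)=o(n)$, no algorithm distinguishes $\mathrm{opt}(S)=0$ from $\mathrm{opt}(S)>g(|S|)$. In particular, $0$-fitting is undecidable.*
3. *There is an ω-stable structure, with a decidable theory and a total FFTE presentation, for which $0$-fitting of $\phi_E$ is NP-complete.*

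*Proof.* (1) By the uniform convergence theorem [14], there is an $m$, depending only on $\delta$ and the VC dimension, with the following property. If $m$ examples are drawn uniformly and independently from $S$, then the largest difference, over all parameters, between the error rate on the draw and the error rate on $S$ has expectation at most $\delta$.

So the optimal error rate on a draw, averaged over all $|S|^m$ draws, is within $\delta$ of $\mathrm{opt}(S)/|S|$. The optimum on one draw is found by evaluating the $2^m$ fixed formulas $\exists\vec y\,\bigwedge_{i\le m}\pm\phi(\vec x_i;\vec y)$.

*A construction for (2) and (3).* Let $V$ be a polynomial-time predicate on pairs of binary words, and put $A=\{w:\exists v\,V(w,v)\}$. Take an equivalence relation $E$ with one class $F_w$ for each word $w$. The class has $2|w|+1$ ordinary elements, named $(w,i)$. If $w\in A$, it has one more element, named by every triple $(w,*,v)$ with $V(w,v)$. This is a total presentation, in which equality and $E$ are decidable in polynomial time.

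An equivalence relation is ω-stable, and it eliminates quantifiers once we add the predicates "the class of $x$ has at least $j$ elements". For fixed $j$, this predicate fails on only finitely many $F_w$, so a finite table decides it. Hence the presentation has FFTE.

(2) Let $V(w,v)$ say that Turing machine number $|w|$ halts on the empty input within $|v|$ steps. There is a class of size $2e+1$ exactly when machine $e$ does not halt. So the set of class sizes is not computably enumerable. We use the formula $\phi(x,u;y):=\phi_E(x;y)$, which has a dummy object variable $u$.

Suppose that an algorithm exists for some total FFTE presentation and some $g$. Given $m\ge1$ distinct $E$-equivalent elements, find $t$ with $g(mt)<t$. Pair each of these elements with $t$ distinct values of $u$, and label all $mt$ examples positive.

If the elements do not exhaust their class, then $\mathrm{opt}=0$. If they do, every parameter makes at least $t>g(mt)$ errors. We can therefore decide whether a list of names enumerates an entire class. Running through all lists enumerates the class sizes, a contradiction.

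(3) Let $V(w,v)$ say that $v$ is a satisfying assignment of the propositional formula $w$. The theory is axiomatized by giving the number of classes of each finite size. These numbers are computable, so the theory is decidable.

The ordinary elements of $F_w$, labeled positive, form a fittable sample exactly when $w$ is satisfiable. This gives NP-hardness. For membership in NP, a sample with no positive example is always fittable. Otherwise, any fitting parameter lies in the class of a positive example, and so has a name of polynomial length. ∎

## 7 Discussion

| Hypothesis | Fitting by queries | Fitting under FFTE |
|---|---|---|
| Morley rank 1 | RQC (Proposition 2) | PTIME (Fact 1) |
| Morley rank 2 | may have no RQC expansion (Theorem 2) | PTIME up to a fixed fraction of the sample (Theorem 3) |
| ω-stable, or NIP | may fail in every expansion and every query language (Theorem 1) | the same, and no better in general (Theorem 3) |

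*Table 1. What remains of Fact 1 under hypotheses other than RQC.*

The hypothesis in the theorems of Benedikt and Mansutti cannot be weakened to NIP, even if expansions and stronger query languages are allowed. In Theorem 3, the NP-hardness of part (3) depends on the choice of names, as Appendix D shows it must. The undecidability of part (2) holds in every total FFTE presentation.

Two questions remain. We do not know whether the full conclusion of Theorem 1 can hold in finite Morley rank. We also do not know whether every NIP structure is *interpretable* in an RQC structure. There, a query could use information carried by representatives of the examples, and our arguments do not control that information.

## A Proof of Lemma 3: the finite graphs

We first obtain the graph by the deletion method [8]. Put $\kappa=(n!)^{n+1}$. Take $m$ points of each of the $n$ colors, and $t=(\kappa+1)nm$ lines. Each line chooses one neighbor of each color, with all choices uniform and independent.

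A line is adjacent to two given distinct points with probability at most $m^{-2}$. So the expected number of cycles of length at most $2n$ is at most
$$\sum_{j=2}^n t^j(nm)^jm^{-2j}=\sum_{j=2}^n\big((\kappa+1)n^2\big)^j,$$
which does not depend on $m$. For large $m$, fix an outcome with fewer than $nm$ such cycles, and delete a line from each. Now $|\Lambda|>\kappa|P|$.

While some point has fewer than $n$ neighbors, delete it together with its neighbors. Since $n\le\kappa$, this preserves $|\Lambda|>\kappa|P|$. The process therefore ends with $\Lambda$, and hence $P$, nonempty, and with properties (1) and (2) satisfied.

Choose the permutations $\pi_{\ell p}$ uniformly and independently. For a fixed family $(\sigma_p)$, each line satisfies the condition in (3) with probability $(n!)^{-n}$, independently of the other lines. The probability that no line does is at most
$$\exp\big(-|\Lambda|(n!)^{-n}\big)\le\exp(-n!\,|P|).$$
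There are $(n!)^{|P|}$ families, and $(n!\,e^{-n!})^{|P|}<1$. So some choice satisfies (3). ∎

## B Proof of Proposition 1: decidability and ω-stability

**Axioms.** In a structure of the signature of $\mathfrak M$, call the elements of $B$ *colors*, the $E$-classes in $X$ *points*, and the $E$-classes in $Z$ *lines*. Points and lines are *vertices*. A line and a point are *adjacent* if $R$ holds between some of their elements. Let $T$ consist of the following axioms.

- The sets $B,X,Z$ partition the domain, and $E,\sim$ are equivalence relations. Each $E$-class lies in one block and in one of $B,X,Z$, and the classes in $B$ are singletons. Every block meets $Z$.
- The relations $R\subseteq Z\times X$ and $\mathrm{Col}\subseteq X\times B$ stay within blocks. The relation $\mathrm{Col}$ is a function on $X$ that is constant on each point. Between adjacent vertices, $R$ is a bijection. Each line has exactly one neighbor of each color in its block.
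- For each $n\ge3$, exactly one block is isomorphic to $\mathfrak M_n$.
- For each $n\ge3$, every block not isomorphic to one of $\mathfrak M_3,\dots,\mathfrak M_{n-1}$ has at least $n$ colors and no cycle of length at most $2n$. Its vertices have at least $n$ elements, and its points have at least $n$ neighbors.

These axioms can be listed effectively, and they hold in $\mathfrak M$.

In a model of $T$, the finite blocks form a copy of $\mathfrak M$. An infinite block has infinitely many colors. Its vertices are infinite sets, and they form a forest in which all degrees are infinite. We call the components of these forests *trees*.

The elements of the vertices of a tree split into connected components under $R$, which we call *sheets*. Since a tree has no cycles, each of its sheets meets each of its vertices exactly once. An element over a tree is thus specified by a vertex and a sheet. The relation $R$ joins exactly the elements that have the same sheet and adjacent vertices.

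**Full extensions.** A *base* of $\mathfrak N\models T$ is a substructure $\mathfrak N_0$ that is either elementary or the union of the finite blocks. A block, color, vertex, tree or sheet is *old* if it meets $\mathfrak N_0$, and *new* otherwise.

Old trees exist only when the base is elementary. Since each finite distance is first-order expressible, the old vertices of an old tree form a single tree of $\mathfrak N_0$. Following the matchings along that tree shows that old sheets correspond to its sheets in $\mathfrak N_0$, and that an element is in $\mathfrak N_0$ exactly when its vertex and its sheet are old. A neighbor of an old line is old exactly when its color is old.

Call $\mathfrak N$ *full over* $\mathfrak N_0$ if it has infinitely many of each of the following:

- new blocks;
- new colors and new trees in each infinite block;
- new sheets over each tree;
- new neighbors of each point in an infinite block.

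**Lemma 6.** *Every countable model of $T$ with base $\mathfrak N_0$ has a countable elementary extension that is full over $\mathfrak N_0$. Any two countable models of $T$ that have base $\mathfrak N_0$ and are full over it are isomorphic over $\mathfrak N_0$.*

*Proof.* Over any model of $T$, the demand for one more object of any of these kinds is a finitely satisfiable type. For trees, this holds because finitely many balls of finite radius cannot cover a tree of infinite diameter. For sheets, we ask for another element of a given vertex. The other cases are immediate from the axioms. Realize these countably many types in a countable elementary extension, repeat ω times, and take the union. This proves the first statement.

For the second, match the old blocks of the two models through $\mathfrak N_0$, and the new blocks by any bijection. In matched infinite blocks, do the same for colors and for trees. Over matched trees, do the same for sheets. By fullness, the new objects to be matched always form countably infinite sets on both sides.

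It remains to match the vertices of two matched trees. If the trees are old, start from their common subtree in $\mathfrak N_0$. If they are new, start from one line in each. Proceed outward by distance. At a line, match the remaining neighbors according to the bijection of colors. At a point, both sides have countably infinitely many remaining neighbors, and we match them arbitrarily. Each vertex is reached once, so this gives an isomorphism of trees that respects the bijection of colors.

Now map each element over a tree according to its vertex and its sheet. Together with the maps on colors and the identity on finite blocks, this is an isomorphism that fixes $\mathfrak N_0$. ∎

**Conclusion.** Given two countable models of $T$, identify their finite blocks and use these as the base. By Lemma 6, the models have isomorphic elementary extensions. So $T$ is complete. It therefore axiomatizes $\mathrm{Th}(\mathfrak M)$, which is then decidable.

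Next, let $\mathfrak N_0$ be a countable model, and fix a countable elementary extension $\mathfrak N$ that is full over it. Every 1-type over $\mathfrak N_0$ is realized in some countable elementary extension. By Lemma 6, it is realized in a full one, and hence in $\mathfrak N$. There are thus only countably many such types. ∎

## C Morley rank

### C.1 The theory of $\mathfrak K$

Consider the following axioms, which hold in $\mathfrak K$ by the computation at the start of Section 5.2.

- $E$ is an equivalence relation, and the $K_n$ are pairwise disjoint unions of classes.
- The $n$-th operations make $K_n$ an algebraically closed field of characteristic 3, and hold nowhere else.
- On $K_n$, the relation $E$ is given by $f_n(x)=f_n(y)$.
- Every class outside $\bigcup_{m<n}K_m$ has at least $n-1$ elements.

In a model, the part outside the fields is a union of infinite classes with no further structure. For every sufficiently large uncountable $\lambda$, an elementary chain gives an extension with $\lambda$ infinite classes, in which every field and every infinite class has size $\lambda$. Two such structures with the same $\lambda$ are isomorphic. So the axioms are complete, and the theory is decidable.

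Take such an extension of a model $\mathfrak N_0$. Two elements outside $\mathfrak N_0$ are conjugate by an automorphism fixing $\mathfrak N_0$ in each of these cases:

- they lie in the same $K_n$, where both are transcendental over the old field;
- they lie in the same infinite class;
- both lie in infinite classes disjoint from $\mathfrak N_0$.

Hence 1-types over $\mathfrak N_0$ are determined by the formulas $x=a$, $E(x,a)$ and $K_n(x)$. By compactness, every definable subset of a model is a Boolean combination of singletons, classes and fields.

Each field and each infinite class is therefore strongly minimal. The infinitely many disjoint fields show that the rank is at least 2. Every definable set, or its complement, is covered by finitely many fields and classes, and so has rank at most 1. Thus there are no two disjoint definable sets of rank at least 2, and the rank is exactly 2. ∎

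### C.2 Proof of Proposition 2

Fix $\phi(\vec x;y)$. Fittability of a given sample is unchanged in an elementary extension, so we may work in an ω-saturated one. Its domain is a union of strongly minimal sets $D_1,\dots,D_d$. By compactness there is a $b$ such that, for every $\vec a$ and $j$, either $\phi(\vec a;y)$ or its negation has at most $b$ solutions in $D_j$.

Let $S$ be unfittable. For each $j$, some example is labeled correctly by at most $b$ parameters in $D_j$. Otherwise each example would exclude only finitely many parameters from the infinite set $D_j$. At most $b$ further examples exclude the remaining parameters in $D_j$.

So every unfittable sample has an unfittable subsample of size at most $d(b+1)$. An RQ sentence can state that all subsamples of at most this size are fittable. Thus $\phi$ has RQ fitting, and Fact 1 applies. ∎

## D Padded presentations

We justify Remark 1. *Every complete decidable theory with infinite models has a model with a total FFTE presentation in which all formulas have PTIME approximate fitting.*

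The Henkin construction, carried out effectively, gives a model with distinct elements $a_0,a_1,\dots$ and a decidable elementary diagram. Effectively list the partitioned formulas as $\phi_0,\phi_1,\dots$. On input $i$, a Turing machine can compute a finite table containing, for each $j\le i$:

- the truth values of $\phi_j$ on all tuples from $\{a_0,\dots,a_i\}$;
- the value of $\mathrm{opt}(S)$ for every sample $S$ for $\phi_j$ over these elements.

Name $a_i$ by the full transcript of this computation. Transcripts are recognizable in polynomial time.

Fix $\phi_j$, and let $i$ be the largest index named in an input tuple or sample. If $i\ge j$, the answer can be read from the name of $a_i$. Otherwise it can be read from the fixed table for $j$. ∎
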